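# Minimax Regret in Repeated First-Price Auctions for Every Value Distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

A buyer in a first-price auction loses utility because she does not know the competing bids, and the size of this loss depends on her value distribution. Kumar and Mouchtaki (2025) computed the minimax loss for a single auction with no data. We determine how it decays with data, for *every* value distribution and every horizon. Given $n$ samples of the highest competing bid, minimax regret is characterized up to universal constants and an exponentially small term by an explicit packing functional of the value distribution. Up to a logarithmic factor, the same functional gives the minimax regret over $T$ auctions with adversarial competing bids. It is attained by one polynomial-time policy that does not use the value distribution. A related functional characterizes minimax regret when only the winning bid is announced. In particular, the familiar $\sqrt T$ rate is suboptimal for every fixed value distribution with a bounded density. The true rate is $\widetilde\Theta(T^{1/3})$ under both kinds of feedback, with no regularity assumption on the competing bids. In contrast, if the buyer learns only whether she won, the rate is $\widetilde\Theta(T^{2/3})$ for every nonzero value distribution.

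## 1 Introduction

First-price auctions are the standard mechanism in display advertising. They offer no dominant strategy: the right bid depends on the competition, which the buyer seldom knows in advance. She does, however, take part in many auctions and can learn from their outcomes. The basic question is how much her ignorance must cost.

Two lines of work give partial answers. For a single auction, Kumar and Mouchtaki (2025) find the minimax regret for every value distribution, and show that dispersed values reduce it. For $T$ auctions, the learning literature gives regret of order $\sqrt T$, with matching lower bounds. Those lower bounds use an essentially deterministic value. They leave open what a buyer with a given value distribution can achieve, and whether dispersion improves the constant or the rate. We answer both questions.

### 1.1 Main Contributions

We consider a buyer with independent values drawn from $F$ who faces an arbitrary sequence of competing bids. Our main result, Theorem 1, covers every $F$. The table shows three special cases. Logarithmic factors are omitted in the last three columns.

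| Value distribution | One auction, $n$ samples | Full feedback | Winning-bid feedback | Binary feedback |
|---|---|---|---|---|
| Bounded density | $n^{-2/3}$ | $T^{1/3}$ | $T^{1/3}$ | $T^{2/3}$ |
| Cantor, $\alpha=\log_3 2$ | $n^{-(1+\alpha)/(2+\alpha)}$ | $T^{1/(2+\alpha)}$ | $T^{1/(2+\alpha)}$ | $T^{2/3}$ |
| Atom at a positive value | $n^{-1/2}$ | $T^{1/2}$ | $T^{1/2}$ | $T^{2/3}$ |

**Performance evaluation.** Learning is hard at a value only if the optimal winning probability rises quickly near that value. Since this probability rises by at most one in total, the competition cannot make all values hard at once. We turn this observation into a functional $\Phi_T(F)$, which measures how well the competition can spread the difficulty over the buyer's values.

**Minimax-optimal policies.** We give a policy whose regret is within a logarithmic factor of $\Phi_T(F)+1$ for all $F$ simultaneously. No policy improves on the order $\Phi_T(F)$, even if it knows $F$ and the competing bids are i.i.d. When only the winning bid is announced, the buyer must also pay to explore low bids. We determine the minimax regret in that case as well.

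**Structural insights.** Dispersion improves the exponent of regret. Under a density bound $\rho$, the worst-case rate is $\min\{(\rho T)^{1/3},\sqrt T\}$. Announcing the winning bid is enough to deliver this gain. Reporting only wins and losses removes it.

### 1.2 Related Work

The closest works are Kumar and Mouchtaki (2025), whose problem is the case $n=0$ of ours, and Kumar, Schneider and Sivan (2024). The latter obtain $O(\sqrt T)$ regret with full feedback, values of bounded density and adversarial competition on a finite bid grid. Their $\Omega(\sqrt T)$ lower bound uses values uniform on $[\frac12,\frac12+\frac1T]$, so it is consistent with our results. They also use the curvature created by dispersed values to get instance-dependent logarithmic regret against i.i.d. competition on a fixed grid. Cai et al. (2026) improve the dependence on the grid, which gives $O(\sqrt{T\log T})$ for continuous bids. To our knowledge, this was the best bound in our full-feedback setting.

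Han et al. (2020a) obtain $\widetilde O(\sqrt T)$ regret with winning-bid feedback and i.i.d. competition. We use their idea that low values explore on behalf of high values. They and Han et al. (2020b) also allow adversarial values, which we do not. For a single value, Achddou et al. (2021) obtain $T^{1/3+\varepsilon}$ regret with full feedback when the competing bids are i.i.d. with a smooth log-concave CDF. For binary feedback, the $\widetilde O(T^{2/3})$ upper bound is due to Balseiro et al. (2023) and, for unknown $F$, to Schneider and Zimmert (2023). Our lower bound extends the single-value construction of Kleinberg and Leighton (2003) to every $F$. Cesa-Bianchi et al. (2024) compare feedback models for a buyer who does not know her own value.

Several of our tools are established. Bounding variance by excess risk is the usual route to fast rates (van Erven et al., 2015). Cube-root rates appear in Kim and Pollard (1990) and in online isotonic regression (Kotłowski et al., 2016). Our policies use defensive forecasting (Chernov et al., 2010), combined under partial feedback with a minimax step in the spirit of Lattimore and Szepesvári (2020). Serving many decision makers with one forecast is the aim of U-calibration (Kleinberg et al., 2023; Frongillo et al., 2026).

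## 2 Model

**Notation.** The letters $c,C$ denote positive universal constants that may change between uses. We identify a distribution with its CDF and write $F^-(y)=\inf\{v:F(v)\ge y\}$. For a non-decreasing function $W$, we write $W((a,b])=W(b)-W(a)$.

A buyer with value $v\in[0,1]$ who bids $b\in[0,1]$ against a highest competing bid $h\in[0,1]$ has utility
$$u(b,h;v)=(v-b)\mathbf 1(h\le b).$$
For a distribution $H$ of $h$ and any $v\ge0$, let $s_H(v)$ be the smallest maximizer of $(v-b)H(b)$, and let $x_H(v)=H(s_H(v))$ be its winning probability. The maximizer exists by right-continuity of $H$ and satisfies $s_H(v)\le v$. Adding the optimality inequalities at two values shows that $x_H$, and hence $s_H$, is non-decreasing.

There are $T\ge2$ auctions. The values $v_t$ are i.i.d. from $F$, and $h_1,\dots,h_T$ is an arbitrary fixed sequence. A *policy* chooses a possibly random bid $b_t$ from $v_t$ and the past. The buyer then observes:

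- $h_t$ under **full** feedback;
- $\max\{b_t,h_t\}$ under **winning-bid** feedback;
- $\mathbf 1(h_t\le b_t)$ under **binary** feedback.

**Objective.** Regret is measured against the best bidding strategy in hindsight:
$$\mathbb E_{v\sim F}\Big[\max_b\sum_{t=1}^Tu(b,h_t;v)\Big]-\mathbb E\Big[\sum_{t=1}^Tu(b_t,h_t;v_t)\Big].$$
The minimax regrets $R^{\rm full}_T(F)$, $R^{\rm win}_T(F)$ and $R^{\rm bin}_T(F)$ are the infimum over policies of the supremum over sequences. Policies may depend on $F$ and $T$.

We also consider one auction preceded by $n\ge1$ independent samples from $H$. If $\hat s$ ranges over possibly randomized strategies computed from the samples, the minimax regret is
$$S_n(F)=\inf_{\hat s}\sup_H\ \mathbb E\big[u(s_H(v),h;v)-u(\hat s(v),h;v)\big],\qquad (v,h)\sim F\times H.$$

As in Kumar and Mouchtaki (2025), the substantive assumption is that the current value is private, so the competing bid cannot depend on it. All our lower bounds use i.i.d. competing bids and the weaker benchmark $s_H$.

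## 3 Performance Evaluation

Utilities scale with values, so we measure distances between values logarithmically. A *cell* of *width* $|I|=\delta\in\{1,\frac12,\frac14,\dots\}$ is an interval $I=(2^{i\delta},2^{(i+1)\delta}]$ with $i\in\mathbb Z$. Any two cells are nested or disjoint. For each $v$ in the closure $\bar I$, the ordinary length of $I$ lies between $v\delta/2$ and $v\delta$. Let $I^+$ be the union of $I$ and its two neighbors of the same width.

Our first lemma shows that a deviation from the best response can be noisy only if it is costly or $x_H$ rises nearby.

**Lemma 1.** *Fix $H$, a cell $I\subseteq(0,1]$ of width $\delta$, a value $v\in\bar I$ and a bid $b\le v$. With $s=s_H(v)$, let*
$$X_b(h)=u(b,h;v)-u(s,h;v),\qquad \Delta(b)=-\mathbb E_HX_b\ge 0,$$
$$D_b(h)=v\,|\mathbf 1(h\le b)-\mathbf 1(h\le s)|+|b\mathbf 1(h\le b)-s\mathbf 1(h\le s)|.$$
*Then $\mathbb E_HD_b\le2v\,x_H(I^+)+5\Delta(b)/\delta$. Moreover, the score*
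$$g_{I,v,b}(H,h)=\frac\delta5\Big(\frac{X_b(h)}v-\delta\,x_H(I^+)\Big)$$
*satisfies $\mathbb E_{h\sim H}\exp g_{I,v,b}(H,h)\le1$.*

This suggests that causing total regret $v/\delta$ on a cell of width $\delta$ uses up about $\delta^{-2}$ units of winning probability. Over $n$ auctions, $n$ units are available.

**Definition 1.** Let $\mu_F(I)=\mathbb E_F[v\mathbf 1(v\in I)]$. For real $n\ge1$, define
$$\Phi_n(F)=\sup\Big\{\sum_{I\in\mathcal I}\frac{\mu_F(I)}{|I|}\ :\ \mathcal I\text{ is a family of disjoint cells with }\sum_{I\in\mathcal I}\frac1{|I|^2}\le n\Big\}.$$
We call the two sums the *objective* and the *cost* of $\mathcal I$. Let $F_q$ be the law of $F^-(y)$ for $y$ uniform on $(0,q]$, and define
$$\Psi_T(F)=\sup_{1/T\le q\le1}\Phi_{qT}(F_q).$$

**Lemma 2.** *For every $F$ and all $n,\lambda\ge1$:*

- *(a) $\frac12\lambda^{1/3}\Phi_n(F)\le\Phi_{\lambda n}(F)\le5\lambda^{3/2}\Phi_n(F)$.*
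- *(b) $\Phi_n(F)\ge\frac12\mu_F(I)(n/|I|)^{1/3}$ for every cell with $|I|^{-2}\le n$.*
- *(c) $\mathbb E_F[v]\le\Phi_n(F)+2^{1-n}$.*
- *(d) $\Phi_1(F)\ge\frac14\zeta\,\mathbb P_F(v\ge\zeta)$ for every $\zeta>0$.*

To pass from individual values to $F$, we use a dyadic stopping-time partition. It serves in both the upper and the lower bounds.

**Lemma 3.** *Let $n\ge1$, $\gamma\in\{1,2\}$, and let $W:(0,\infty)\to[0,n]$ be non-decreasing. There is a partition $\mathcal P$ of $(0,\infty)$ into cells of width at least $\frac12n^{-1/\gamma}$ such that:*

- *(i) $W(I)\le|I|^{-\gamma}$ and $W(I^+)\le3|I|^{-\gamma}$ for all $I\in\mathcal P$.*
- *(ii) The widths of adjacent members differ by a factor of at most $2$.*
- *(iii) $\sum_{I\in\mathcal P,\,|I|<1}|I|^{-\gamma}\le48n$.*

**Lemma 4.** *For $W$ and $n$ as in Lemma 3, let $r_{W,n}(0)=0$ and*
$$r_{W,n}(v)=\min\Big\{v\Big(\frac1{|I|}+|I|\,W(I^+)\Big)\ :\ I\ni v,\ |I|\ge\frac1{2\sqrt n}\Big\}.$$
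*Then $\mathbb E_F[r_{W,n}(v)]\le C(\Phi_n(F)+2^{-n})$ for every $F$.*

## 4 Minimax-Optimal Bidding Policies

By Lemma 4, it suffices to bound the regret at each value by a multiple of $r_{W,n}$. Sections 4.1 and 4.2 do so for samples and for full feedback. Section 4.3 adds exploration, Section 4.4 gives the lower bounds, and Section 4.5 states the main result.

### 4.1 Bidding from Samples

With i.i.d. data, the buyer can simply respond to the empirical distribution.

**Proposition 1.** *Let $\hat H$ be the empirical distribution of $n$ samples from $H$. For all $F$ and $H$, the strategy $s_{\hat H}$ has expected regret at most $C(\Phi_n(F)+2^{-n})/n$.*

### 4.2 Full Feedback

An arbitrary sequence has no true distribution. Instead, the buyer constructs forecasts under which none of the scores in Lemma 1 accumulates, and responds to those forecasts.

Let $N\in[2T,4T)$ be a power of two, and let $G=\{0\}\cup\{2^{-i/N}:0\le i\le N^2\}$. Adjacent points of $G$ are at most $1/N$ apart. We round values down to $G$ and competing bids up to $G$, and we restrict both the buyer and the benchmark to grid bids no higher than the rounded value. This understates the total regret at each value by at most $2T/N\le1$. If $H$ is supported on $G$, then $s_H$ takes values in $G$.

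A *test* is a triple $(I,v,b)$, where $I\subseteq(2^{-N},1]$ is a cell of width at least $1/N$, $v\in G\cap\bar I$, and $b\in G\cap[0,v]$. There are at most $T^C$ tests. Forecasts are computed with the following standard form of the minimax theorem.

**Lemma 5.** *Let $f(H,h)\in[-B,B]$ be defined for $h\in G$ and distributions $H$ on $G$. Suppose $\mathbb E_{h\sim H}f(H,h)\le0$ for all $H$. For $K=\lceil CB^2T^2\log|G|\rceil$, multiplicative weights finds $H_1,\dots,H_K$ with $\frac1K\sum_kf(H_k,h)\le\frac1T$ for all $h\in G$.*

**The policy.** Each test $i$ starts with weight $Z_i=1$. In auction $t$:

1. Apply Lemma 5 to $f(H,h)=\big(\sum_iZ_ie^{g_i(H,h)}\big)/\big(\sum_iZ_i\big)-1$ to obtain $H_{t,1},\dots,H_{t,K}$. Lemma 1 verifies the hypothesis, and $B=1$.
2. Draw $k$ uniformly and bid $s_{H_{t,k}}$ at the rounded value.
3. Observe $h_t$ and multiply each $Z_i$ by $\exp\big(\frac1K\sum_kg_i(H_{t,k},h_t)\big)$.

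**Proposition 2.** *This policy uses polynomially many operations in $T$ and does not depend on $F$. Its regret is at most $C(\Phi_T(F)+1)\log T$ for every $F$ and every sequence.*

The proof bounds the regret of the randomized strategies along every sequence. It therefore also covers an adaptive adversary who sees the current strategy, but not the current value or the draw of $k$.

### 4.3 Winning-Bid Feedback

A bid now reveals the outcome of all higher bids, but not necessarily of lower ones. When the value falls in the lowest $q$-fraction of $F$, the buyer bids low and gathers information for higher values at no cost. This happens in about $qT$ auctions, which explains the form of $\Psi_T$.

**Proposition 3.** *For every $F$, $R^{\rm win}_T(F)\le C(\Psi_T(F)+1)\log^3T$.*

The difficulty lies with bids below those placed by the low values. An adversary may make such a bid attractive at any time, so it cannot be discarded. We explore it with a probability that decreases as its forecast disadvantage accumulates. That disadvantage then absorbs the extra estimation error. Appendix B.3 gives the policy and its analysis.

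### 4.4 Worst-Case Competing Bids

Our hard instances are *ladders*. Take rungs $0=\beta_0<\beta_1<\dots<\beta_m\le1$ and thresholds $\theta_1\le\dots\le\theta_m$ with $\theta_j>\beta_j$. Activate rung $j$ independently with probability
$$p_j=\frac{\beta_j-\beta_{j-1}}{\theta_j-\beta_{j-1}},$$
and let $h$ be the highest active rung, or $0$ if none is active. Since $H(\beta_{j-1})=(1-p_j)H(\beta_j)$,
$$(v-\beta_j)H(\beta_j)-(v-\beta_{j-1})H(\beta_{j-1})=\mathbb P(h=\beta_j)\,(v-\theta_j).\tag{1}$$
Rounding a bid down to a rung never hurts. The buyer should therefore climb to rung $j$ exactly when her value exceeds $\theta_j$. Hiding one threshold near each cell of a packing gives the next bounds.

**Proposition 4.** *For every $F$, we have $S_n(F)\ge c\,\Phi_n(F)/n$, $R_T^{\rm full}(F)\ge c\,\Phi_T(F)$ and $R_T^{\rm win}(F)\ge c\,\Psi_T(F)$.*

Under binary feedback we instead hide, for each of many cells, one slightly better bid among many rungs.

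**Proposition 5.** *If $J=(a,2a]\subseteq(0,1]$ is a cell, then $R_T^{\rm bin}(F)\ge c\,a\,F(J)^{4/3}\,T^{2/3}$.*

### 4.5 Putting it All Together

Propositions 1–5 give our main result.

**Theorem 1.** *There are universal constants $c,C>0$ such that, for every value distribution $F$ on $[0,1]$, every $n\ge1$ and every $T\ge2$,*
$$\begin{aligned}
c\,\Phi_n(F)&\le n\,S_n(F)\le C\big(\Phi_n(F)+2^{-n}\big),\\
c\,\Phi_T(F)&\le R^{\rm full}_T(F)\le C\big(\Phi_T(F)+1\big)\log T,\\
c\,\Psi_T(F)&\le R^{\rm win}_T(F)\le C\big(\Psi_T(F)+1\big)\log^3T.
\end{aligned}$$
*The first two upper bounds are attained without knowledge of $F$. If $F$ is not concentrated at $0$, there is also $c_F>0$ such that $R_T^{\rm bin}(F)\ge c_FT^{2/3}$ for all $T$.*

The last bound matches the $\widetilde O(T^{2/3})$ guarantee of Balseiro et al. (2023).

With full feedback and i.i.d. competition, no logarithm is needed. Lemma 2(a) gives $\Phi_n\le2(n/T)^{1/3}\Phi_T$ for $n\le T$. Summing Proposition 1 over $n$ then bounds the cumulative regret against $s_H$ by $C(\Phi_T(F)+1)$.

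## 5 Impact of the Value Distribution

Theorem 1 reduces comparisons between value distributions to a packing problem. The following estimates yield the table in Section 1.1.

**Theorem 2.** *Every $F$ satisfies $\frac12\Phi_1(F)\,T^{1/3}\le\Phi_T(F)\le\Psi_T(F)\le\sqrt T$. Moreover:*

- *(a) If $F$ gives mass at most $\rho\ell^\alpha$ to every interval of length $\ell$, where $0<\alpha\le1$, then $\Psi_T(F)\le2(\rho T)^{1/(2+\alpha)}$.*
- *(b) For $\rho\ge1$, the uniform distribution on $[1-\frac1\rho,1]$ has $\Phi_T\ge c\min\{(\rho T)^{1/3},\sqrt T\}$. The Cantor distribution has $\Phi_T\ge cT^{1/(2+\log_32)}$.*
- *(c) If $F$ has an atom in $(0,1]$, then $\Phi_T(F)=\Theta(\sqrt T)$. Otherwise $\Phi_T(F)=o(\sqrt T)$.*

Thus every fixed bounded density has minimax regret $\widetilde\Theta(T^{1/3})$ under full or winning-bid feedback. Reaching regret $\varepsilon$ in one auction takes $\Theta(\varepsilon^{-3/2})$ samples, compared with $\Theta(\varepsilon^{-2})$ for a deterministic value. Kumar and Mouchtaki (2025) show that the uniform distribution on $[1-\frac1\rho,1]$ is the hardest one with density at most $\rho$ in a single auction. Up to logarithms, it remains the hardest at every horizon.

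The two functionals can differ polynomially. Put mass $q=T^{-1/6}$ at $\frac12$ and spread the rest uniformly on $[\frac12,1]$. Since $\Phi_T$ is convex in $F$, we have $\Phi_T\le CT^{1/3}$. On the other hand, $\Psi_T\ge c\sqrt{qT}=cT^{5/12}$. A cluster of low values is costly under winning-bid feedback because no lower values explore on its behalf.

## 6 Conclusion

We characterized the cost of not knowing the competition for every value distribution, with samples and under three standard kinds of feedback. Dispersed values lower the optimal rate from $\sqrt T$ to $T^{1/3}$, provided the auctioneer announces at least the winning bid. The exact logarithmic factors for adversarial competition remain open. So does a winning-bid policy that attains these rates without knowing $F$.

## A Proofs of Results in Section 3

**Proof of Lemma 1.** Write $\Delta=\Delta(b)$, $w=x_H(I^+)$ and $U(z)=\max_{b'}(z-b')H(b')$. For every $z>0$,
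$$U(v)\ge U(z)+(v-z)x_H(z),\qquad U(z)\ge U(v)-\Delta+(z-v)H(b).$$
Adding gives $(z-v)(H(b)-x_H(z))\le\Delta$. Take $z=2^{\pm\delta}v$. Both points lie in the closure of $I^+$, at distance at least $\delta v/2$ from $v$. Since $H(s)=x_H(v)$ and $x_H$ is monotone,
$$|H(b)-H(s)|\le w+2\Delta/(\delta v).$$
Each difference in $D_b$ has a constant sign in $h$, and $bH(b)-sH(s)=v(H(b)-H(s))+\Delta$. Hence
$$\mathbb ED_b\le2v|H(b)-H(s)|+\Delta\le2vw+5\Delta/\delta.$$
Next, $|X_b|\le\min\{v,D_b\}$. Take $\eta=\delta/(5v)$. The inequality $e^x\le1+x+x^2$ for $x\le1$ gives
$$\mathbb Ee^{\eta X_b}\le1-\eta\Delta+\eta^2v\,(2vw+5\Delta/\delta)=1+\tfrac2{25}\delta^2w\le e^{\delta^2w/5}.\qquad\square$$

**Proof of Lemma 2.** Halving every cell of a family doubles its objective and multiplies its cost by $8$. Repeating this proves (b) and the first inequality in (a).

For the second inequality, take a family of cost at most $\lambda n$. Its cells of cost at most $n$ can be packed greedily into at most $2\lambda+1$ families of cost at most $n$. Fewer than $\lambda$ cells remain. Each remaining cell $I$ lies in a cell $J$ with $n^{-1/2}\le|J|<2n^{-1/2}$, so
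$$\mu_F(I)/|I|\le\sqrt{\lambda n}\,\mu_F(J)\le2\sqrt\lambda\,\Phi_n.$$
The total objective is at most $(2\lambda+1+2\lambda^{3/2})\Phi_n\le5\lambda^{3/2}\Phi_n$.

For (c), use the $\lfloor n\rfloor$ cells of width one that cover $(2^{-\lfloor n\rfloor},1]$.

For (d), let $J_0\ni\zeta,J_1,\dots$ be consecutive cells of width one, in increasing order. Some $k$ has $F(J_k)\ge2^{-k-1}\mathbb P(v\ge\zeta)$, and all values in $J_k$ exceed $2^{k-1}\zeta$. $\square$

**Proof of Lemma 3.** Call a cell *dense* if $W(I)>|I|^{-\gamma}$. Dense cells have width greater than $n^{-1/\gamma}$, and any cell containing a dense cell is dense. Start from the cells of width one. Halve a cell whenever it or one of its two neighbors of the same width is dense. The resulting partition satisfies the width bound and (i).

Suppose adjacent members $I,J$ have $|J|\le|I|/4$. The parent of $J$ was halved, so it or one of its neighbors is dense. These three cells lie in $I^+$. Hence one of the three cells forming $I^+$ is dense, and $I$ would have been halved. This proves (ii).

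Minimal dense cells are disjoint, so the sum of $|I|^{-\gamma}$ over them is at most $n$. Every dense cell contains a minimal one, so by a geometric series the sum over dense cells is at most $2n$. The sum over halved cells is then at most $6n$, and the sum over their halves is at most $48n$. $\square$

**Proof of Lemma 4.** Apply Lemma 3 with $\gamma=2$. For $v\in I\in\mathcal P$ we have $r_{W,n}(v)\le4v/|I|$. Thus $\mathbb E_Fr_{W,n}\le4\Phi_{48n}(F)+4\mathbb E_F[v]$. Now use Lemma 2(a) and (c). $\square$

## B Proofs of Results in Section 4

### B.1 Proof of Proposition 1

We use the following case of Theorems 2.6.7 and 2.14.1 of van der Vaart and Wellner (1996). If a family of functions $f$ is totally ordered pointwise, so that its subgraphs are nested, and $|f|\le E$ for all of them, then
$$\mathbb E\sup_f|\mathbb E_{\hat H}f-\mathbb E_Hf|^4\le\frac C{n^2}\,\mathbb E\big[(\mathbb E_{\hat H}E^2)^2\big]\le\frac C{n^2}\Big((\mathbb E_HE^2)^2+\frac{\mathbb E_HE^4}n\Big).\tag2$$

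Fix $v\in I$ with $|I|=\delta$, and use the notation of Lemma 1. Put $r_0=v\big(\frac1{n\delta}+\delta x_H(I^+)\big)$. For $r\ge r_0$, let $B_r=\{b\le v:\Delta(b)\le2r\}$ and $E=\sup_{b\in B_r}D_b\le2v$. The function $D_b$ is pointwise non-decreasing as $b$ moves away from $s$ on either side. Monotone convergence and Lemma 1 therefore give
$$\mathbb E_HE\le2\sup_{b\in B_r}\mathbb E_HD_b\le24r/\delta.$$
Now $X_b$ is the difference of $v(\mathbf 1(h\le b)-\mathbf 1(h\le s))$ and $b\mathbf 1(h\le b)-s\mathbf 1(h\le s)$. Both families are ordered in $b$ and bounded by $E$. By (2) and $r\ge r_0\ge v/(n\delta)$,
$$\mathbb E\sup_{b\in B_r}|\mathbb E_{\hat H}X_b-\mathbb E_HX_b|^4\le\frac C{n^2}\Big(\frac{v^2r^2}{\delta^2}+\frac{v^3r}{n\delta}\Big)\le Cr^2r_0^2.$$

The bid $\hat b=s_{\hat H}(v)$ has $\mathbb E_{\hat H}X_{\hat b}\ge0$. Markov's inequality thus gives $\mathbb P(r<\Delta(\hat b)\le2r)\le Cr_0^2/r^2$. Summing over $r=2^kr_0$ yields $\mathbb E\Delta(\hat b)\le Cr_0$. Hence $n\,\mathbb E\Delta(\hat b)\le Cr_{W,n}(v)$ with $W=nx_H$, and Lemma 4 applies. $\square$

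### B.2 Proofs of Lemma 5 and Proposition 2

**Proof of Lemma 5.** Run multiplicative weights with the points of $G$ as experts. When it plays $H_k$, give expert $h$ the gain $f(H_k,h)$. Its expected gain is nonpositive at every step. On any sequence of gains in $[-B,B]$, its regret after $K$ steps is at most $CB\sqrt{K\log|G|}$ (Freund and Schapire, 1999). This bounds $\max_h\sum_kf(H_k,h)$, as required. $\square$

**Proof of Proposition 2.** By Jensen's inequality and Lemma 5, $\sum_iZ_i$ grows by a factor of at most $1+1/T$ in each auction. So every test ends with $\log Z_i\le L$, where $L=1+\log(\text{number of tests})\le C\log T$.

Let $W=\sum_t\frac1K\sum_kx_{H_{t,k}}$, which is non-decreasing with values in $[0,T]$. For the test $(I,v,b)$, the inequality $\log Z_i\le L$ says that the regret at $v$ against $b$ is at most
$$v\big(5L/|I|+|I|\,W(I^+)\big).$$
A value in $I$ is rounded to a point of $\bar I$, because the endpoints of $I$ lie in $G$. Values at most $2^{-N}$ have regret at most $1$, since the policy never overbids. The regret at every value $v$ is therefore at most $5L\,r_{W,T}(v)+1$. Apply Lemma 4. $\square$

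### B.3 Proof of Proposition 3

We may assume $T\ge4$. Use the rounding of Section 4.2. By randomizing at atoms, the buyer can generate a uniform quantile $y_t$ with $v_t=F^-(y_t)$. Let $V(y)$ be the rounded value at quantile $y$. Let $q$ range over the powers of two in $[1/T,1/4]$. The blocks $(2q,4q]$ cover all quantiles above $4/T$.

In each auction the buyer will draw a forecast $H$ on $G$, independently of $y_t$. She bids $s_H(V(y_t))$, except for some caps introduced in Step 1. For block $q$, put $a=V(q)$ and define the *pivot* $p=s_H(a)$. For a rounded value $v$ in this block and a grid bid $b\le v$, suppressing $h$,
$$u(b;v)-u(s_H(v);v)=\big[u(b\vee p;v)-u(s_H(v);v)\big]+\big[u(b\wedge p;v)-u(p;v)\big].\tag3$$
The first bracket is observed whenever $y_t\le q$, because the bid is then at most $p$. The second vanishes if $a=0$, and otherwise requires exploration.

**Step 1: exploration.** For each $q$ with $a>0$, define
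$$\zeta=V(2q),\qquad z=\max\{\zeta,\ a(1+(qT)^{-1/2})\},\qquad d=1-a/z,$$
$$\eta_0=\tfrac1{10}(q^2d/T)^{1/3},\qquad\Gamma_q=z\,(qT/d)^{1/3}.$$
Then $z\le2\zeta$ and $d\ge\frac12(qT)^{-1/2}$, which implies $\eta_0\le qd/6$.

For $b<p$, write $Y=(u(b,h;z)-u(p,h;z))/z=Y^+-Y^-$, where
$$Y^+=\frac{p-b}z\mathbf 1(h\le p),\qquad Y^-=\frac{z-b}z\mathbf 1(b<h\le p).$$
For $b\ge p$, set all three to zero. In auction $t$, let $A_t(b)=\mathbb E_HY^+$ and $\omega(b)=-\mathbb E_HY$. Since $p$ is optimal at value $a$, we have $\omega(b)\ge d\,(H(p)-H(b))$ for $b<p$. Also $A_t(b)+\omega(b)=\mathbb E_HY^-\le H(p)-H(b)$. Therefore
$$d\,A_t(b)\le\omega(b)\le1.\tag4$$

With $L$ specified in Step 3, put
$$\frac1{\eta_t(b)}=\frac1{\eta_0}+\frac d{8L}\sum_{\tau\le t}A_\tau(b),\qquad\varphi(b)=\frac{3\eta_t(b)A_t(b)}{\omega(b)},$$
where $\varphi(b)=0$ if $A_t(b)=0$. Then $\eta_0/T\le\eta_t(b)\le\eta_0$, and $\varphi(b)\le3\eta_0/d\le q/2$ by (4).

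At quantile $y=q/2+\xi$ with $0<\xi\le q/2$, the buyer caps her bid at the smallest $b\in G$ with $\varphi(b)\ge\xi$, if there is one. Different $q$ use disjoint quantiles. For each $b\in G$, she can then compute
$$\hat Y=\frac{\mathbf 1(y\le q)}qY^+-\frac{\mathbf 1(q/2<y\le q/2+\varphi(b))}{\varphi(b)}Y^-,$$
where the last term is omitted if $\varphi(b)=0$. For every $h$, we have $\mathbb E_y\hat Y\ge Y$.

**Step 2: a second family of scores.** We claim that, for $0<\eta\le\eta_t(b)$ and $A=A_t(b)$,
$$\mathbb E_{y,\,h\sim H}\exp\big(\eta(\hat Y+dA/4)\big)\le1.\tag5$$
If $A=0$, then $\hat Y=0$ almost surely. Otherwise, use the inequality
$$e^{x-x'}\le e^x-(1-e^{-x'})\le1+x+x^2-\frac{x'}{1+x'}\qquad(0\le x\le1,\ x'\ge0).$$
Applied to the two terms of $\eta\hat Y$, it gives
$$\mathbb Ee^{\eta\hat Y}\le1+\eta A\Big(1+\frac\eta q\Big)-\frac{\eta(A+\omega)}{1+\eta/\varphi}.$$
Here $\eta/q\le d/6$ and $\eta/\varphi\le\omega/(3A)$. By (4),
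$$\frac{A+\omega}{1+\omega/(3A)}\ge A\,\frac{1+d}{1+d/3}\ge A(1+d/2).$$
So $\mathbb Ee^{\eta\hat Y}\le1-\eta dA/3$, which proves (5).

**Step 3: choosing the forecast.** For each $q$ we use two kinds of tests.

- For every test $(I,v,b)$ of Section 4.2 with $v\ge a$, the score is $\mathbf 1(y\le q)\,g_{I,v,b\vee p}(H,h)$.
- If $a>0$, for every $b\in G$ and $\eta=2^{-k}\eta_0$ with $0\le k\le\log_2(2T)$, the score is $\mathbf 1(\eta\le\eta_t(b))\,\eta\,(\hat Y+dA_t(b)/4)$.

All scores are observable and bounded above. By Lemma 1 and (5), their exponentials have mean at most one when $h\sim H$. Let $M\le T^C$ be the number of tests and set $L=\log(3MT^3)$. Let $Z_t$ be the average over tests of the exponential of the cumulative score, so $Z_0=1$.

Let $\chi_t(H,h)\in[-1,1]$ be the utility lost to the caps in auction $t$, averaged over $y$. Let $\bar\chi_t(H)$ be its mean under $h\sim H$. Given the past, the function
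$$f(H,h)=\mathbb E_y[Z_t-Z_{t-1}]+\chi_t(H,h)-\bar\chi_t(H)$$
is bounded and satisfies the hypothesis of Lemma 5. The buyer draws $H_t$ uniformly from the resulting list. This completes the policy. Summing over auctions gives
$$\mathbb EZ_T+\mathbb E\sum_t\chi_t(H_t,h_t)\le2+\mathbb E\sum_t\bar\chi_t(H_t).\tag6$$
In particular, $\mathbb EZ_T\le3T$. By Jensen's inequality, each cumulative score has mean at most $L$. By Markov's inequality, all of them are at most $L$ with probability at least $1-T^{-2}$.

Up to an additive constant for rounding and for quantiles below $4/T$, regret is the sum of the two brackets in (3) and the cost of the caps. We bound these in turn. The best bid in hindsight at each value is deterministic, because the sequence is fixed.

**Step 4: the first bracket.** Let $W=q\,\mathbb E\sum_tx_{H_t}\le qT$. For a value $v\in I$ in block $q$, the first kind of test bounds the expected sum of the first bracket by
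$$\frac vq\big(5L/|I|+|I|\,W(I^+)\big).$$
Including values at most $2^{-N}$, this sum is thus at most $\frac{5L}qr_{W,4qT}(v)+1$. Integrate this nonnegative bound over quantiles in $(0,4q]$ and apply Lemma 4 to $F_{4q}$. The block contributes at most
$$CL\big(\Phi_{4qT}(F_{4q})+1\big)\le CL(\Psi_T+1).$$

**Step 5: the second bracket.** Suppose all cumulative scores are at most $L$. Choose a test with $\eta_T(b)/2<\eta\le\eta_T(b)$. Its indicator equals one throughout, because $\eta_t(b)$ is non-increasing in $t$. Hence
$$\sum_t\hat Y_t\le\frac{2L}{\eta_T(b)}-\frac d4\sum_tA_t(b)=\frac{2L}{\eta_0}.$$
In every case $\sum_t\hat Y_t\le T/q\le T^2$. It follows that $\mathbb E\sum_tY_t\le2L/\eta_0+1$.

The second bracket is non-increasing in $v$, and $v\ge\zeta$, so it is at most $zY+(z-\zeta)$. The block therefore contributes at most
$$2qz\,(2L/\eta_0+1)+2qT(z-\zeta)\le CL\,\Gamma_q.$$
For the last term, note that $z>\zeta$ implies $d\le(qT)^{-1/2}$. In that case $qT(z-\zeta)\le qTzd\le\Gamma_q$.

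**Step 6: the cost of the caps.** Suppose a value $a'\le a$ has its bid lowered from $s'=s_H(a')$ to $b$. The forecast loss is
$$(a'-s')H(s')-(a'-b)H(b)\le(a-s')H(s')-(a-b)H(b)\le(a-p)H(p)-(a-b)H(b)\le z\,\omega(b).$$
Let $P_t=\max_{b\in G}\eta_t(b)A_t(b)$. The cap at offset $\xi$ has $\varphi(b)\ge\xi$, so $\omega(b)\le\min\{1,3P_t/\xi\}$. Integrating over $\xi$, the caps for $q$ contribute at most $z(1/T+3P_t\log T)$ to $\bar\chi_t$.

To sum $P_t$, note that for each fixed real $b\ge0$,
$$\sum_t\eta_t(b)A_t(b)=\frac{8L}d\sum_t\Big(1-\frac{\eta_t(b)}{\eta_{t-1}(b)}\Big)\le\frac{8L}d\log T.$$
Given $\varepsilon>0$, let $b'$ be the smallest multiple of $\varepsilon z$ that exceeds $b$. Then $A_\tau(b')\le A_\tau(b)\le A_\tau(b')+\varepsilon$ for all $\tau$, so
$$\eta_t(b)A_t(b)\le\eta_0\varepsilon+\eta_t(b')A_t(b').$$
Fewer than $1/\varepsilon$ positive multiples lie below $z$, and $A_t$ vanishes at the others. Taking $\varepsilon=L/\sqrt{T\eta_0d}$ gives
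$$\sum_tP_t\le T\eta_0\varepsilon+\frac{8L^2}{d\varepsilon}=9L\sqrt{T\eta_0/d}\le CL\,(qT/d)^{1/3}.$$
By (6), the true expected cost of all caps is at most $2+CL^2\sum_q\Gamma_q$.

**Step 7: $\Gamma_q\le C\Psi_T$.** If $d\ge\frac12$, note that $F_{4q}$ gives mass at least $\frac12$ to $[\zeta,1]$. Lemma 2(a) and (d) give $\Phi_{4qT}(F_{4q})\ge c\zeta(qT)^{1/3}\ge c\Gamma_q$.

If $d<\frac12$, the quantiles in $(q,2q]$ have values in $[a,2^{1/N}z]$, and $\log_2(2^{1/N}z/a)\le3d$. Three cells of a common width $\delta\in[2d,4d)$ cover this interval. One of them has $\mu_{F_{2q}}(I)\ge a/6\ge z/12$. Since $\delta^{-2}\le qT$, Lemma 2(b) gives $\Phi_{2qT}(F_{2q})\ge c\Gamma_q$.

There are at most $\log_2T$ blocks, and $L\le C\log T$. Adding Steps 4–6 proves the proposition. $\square$

### B.4 Proof of Proposition 4

We use Assouad's method. For samples, take $q=1$. For full feedback, take $q=1$ and $n=T$. For winning-bid feedback, choose $q$ with $\Phi_{qT}(F_q)\ge\Psi_T/2$ and take $n=qT$. We may assume $\Phi_n(F_q)>0$.

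**Step 1: separated cells.** Take a family of cost at most $n$ whose objective for $F_q$ is at least $\Phi_n(F_q)/2$. Place mass $2|I|^{-2}$ inside each of its cells, and let $W\le2n$ be the cumulative mass. Apply Lemma 3 with $\gamma=2$. By (i), no member of $\mathcal P$ contains one of the original cells. So each original cell is a union of members of at most half its width. These members have total cost at most $96n$ and objective at least $\Phi_n(F_q)$.

Number the members of $\mathcal P$ consecutively. Among the members just found, keep the best residue class modulo $3$, and discard those without $F_q$-mass. This leaves cells $I_1<\dots<I_m$ in $(0,1]$, of widths $\delta_j$, with
$$\sum_j\delta_j^{-2}\le96n,\qquad\Lambda:=\sum_j\mu_{F_q}(I_j)/\delta_j\ge\Phi_n(F_q)/3.$$
Let $\theta_j^-$ be the left endpoint of the member preceding $I_j$, and $\theta_j^+$ the right endpoint of the member following it. Then $\theta_j^+\le\theta_{j+1}^-$. By (ii), $\theta_j^+/\theta_j^-\le2^{5\delta_j}$, and $|v-\theta_j^\pm|\ge v\delta_j/8$ for $v\in I_j$.

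**Step 2: the ladders.** Let $\kappa\le1/2000$ be a small universal constant and put $w_j=\kappa/(n\delta_j^2)$, so that $\sum_jw_j\le1/20$. Set $\beta_j-\beta_{j-1}=w_j\theta_j^-$, which gives $\beta_j\le\theta_j^-/20$. For $\sigma\in\{-,+\}^m$, let $H_\sigma$ be the ladder with thresholds $\theta_j^{\sigma_j}$, together with a top rung of threshold $\theta_m^+$ and activation probability $1/8$. Since $\theta_m^+\le2$, the top rung satisfies $\beta_{m+1}<1$. The rungs do not depend on $\sigma$.

For $j\le m$, we have $w_j/32\le p_j\le2w_j$. Hence $H_\sigma(0)\ge\frac12$ and $\mathbb P(h=\beta_j)\ge w_j/64$. Flipping $\sigma_j$ changes only $p_j$, by a factor of at most $1+C\delta_j$. The KL divergence between the two laws of $h$ is therefore at most $Cw_j\delta_j^2=C\kappa/n$.

A value $v\in I_j$ should bid at least $\beta_j$ if $\sigma_j=-$, and less than $\beta_j$ if $\sigma_j=+$. By (1), a bid on the wrong side loses at least $c\kappa v/(n\delta_j)$.

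Suppose that flipping any one sign changes the law of the buyer's observations by at most $\frac12$ in total variation. For uniform $\sigma$, she is then on the wrong side with probability at least $\frac14$. Since $\mu_F\ge q\mu_{F_q}$, her expected regret in each auction is at least
$$c\kappa\,q\Lambda/n.\tag7$$
With samples or full feedback, she sees at most $n$ draws, so the total KL divergence is at most $C\kappa$. For small $\kappa$, Pinsker's inequality verifies the supposition. This proves the first two bounds.

**Step 3: winning-bid feedback.** Let $\theta^*$ be the right endpoint of the second member of $\mathcal P$ above $I_m$. Before building the ladders, we arrange that
$$F(\theta^*)\le Cq,\tag8$$
while losing at most half of $\Lambda$.

If $I_m$ contributes less than $\Lambda/2$, delete it. The new $\theta^*$ is at most the left endpoint of the deleted cell. That cell has $F_q$-mass, so its left endpoint is below $F^-(q)$. Hence $F(\theta^*)<q$.

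Otherwise, $(\inf I_m)/\delta_m\ge c\Psi_T$. Let $Q=F(\theta^*)$ and suppose $Q\ge1536q$. The quantiles in $(q,Q]$ have values in $I_m$ or in the next two members. One of these three cells, $J$, has $F_Q(J)\ge1/6$. Its width lies in $[\delta_m/4,4\delta_m]$, so $\mu_{F_Q}(J)/|J|\ge c\Psi_T$ and $|J|^{-2}\le1536qT$. Lemma 2(b) gives
$$\Psi_T\ge\Phi_{QT}(F_Q)\ge c\,\Psi_T\,(Q/q)^{1/3}.$$
Thus $Q\le Cq$, and (8) holds in both cases.

Now $\Lambda\le\theta^*\sqrt{96n}$ and $\theta^*-\theta_m^+\ge\theta^*\delta_m/8\ge c\theta^*/\sqrt n$. So $\Lambda\le Cn(\theta^*-\theta_m^+)$. If the regret exceeds $\Lambda$ under some $H_\sigma$, we are done, so suppose it does not. By (1), a value above $\theta^*$ loses at least $(\theta^*-\theta_m^+)/8$ by bidding below the top rung. Under each $H_\sigma$, the expected number of bids below the top rung is therefore at most
$$TF(\theta^*)+\frac{8\Lambda}{\theta^*-\theta_m^+}\le Cn.$$
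All other bids win surely and reveal nothing. By the chain rule and data processing, flipping one sign gives KL divergence at most $C\kappa$, with $C$ independent of $\kappa$. For small $\kappa$, (7) applies. The total regret is at least $c\Lambda\ge c\Psi_T$. $\square$

### B.5 Proof of Proposition 5

Let $m=F(J)>0$, $n=\max\{2^{16},(12T/m)^{1/3}\}$ and $\varepsilon=1/(10^4n)$. Let $W/n$ be the cumulative mass of the sum of two measures on $J$: the restriction of $F$, and the probability measure under which $\log_2v$ is uniform. Lemma 3 with $\gamma=1$ divides $J$ into consecutive cells $I_j$ of widths $\delta_j$ with
$$F(I_j)\le\frac1{n\delta_j},\qquad\delta_j\le n^{-1/2},\qquad\sum_j\frac1{\delta_j}\le96n.$$

**The instance.** Build a ladder whose rungs are $a\varepsilon$ apart. For each $j$ in order, include a *group* of $8/\delta_j$ rungs with threshold $\inf I_j$. End with one rung of threshold $2a$. All rungs lie below $a/10$. The activation probabilities lie in $[\varepsilon/2,\varepsilon/0.9]$ and sum to less than $0.1$.

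Mix this distribution equally with a point mass at $1$. Equation (1) still holds. Each positive rung now has mass in $[\varepsilon/8,\varepsilon]$, and $0.45\le H\le0.5$ on $[0,1)$.

Select every third cell so that the selected cells have total mass at least $m/3$. For a selected $j$, let *block* $j$ consist of the last $k_j=1/(64\delta_j)\ge4$ rungs of group $j$. Independently choose one uniform rung $\beta$ in each block, and raise $H$ by $\varepsilon/8$ on $[\beta,\beta+a\varepsilon)$. Call this interval *spike* $j$. The result is still a CDF.

**Missing the spike is costly.** Fix $v$ in a selected cell $I_j$. Let $u^*$ be its optimal utility without spikes, which is attained at the last rung of group $j$. By (1), the rungs in block $j$ earn at least $u^*-k_j\varepsilon\cdot2a\delta_j=u^*-a\varepsilon/32$. A spike adds at least $a\varepsilon/10$ at its rung, and at most $a\varepsilon/4$ anywhere. So spike $j$ offers at least $u^*+a\varepsilon/20$.

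Reaching a higher spike requires crossing all of group $j+2$. By (1) and Lemma 3(ii), this loses at least $(\varepsilon/\delta_{j+2})(a\delta_{j+1}/2)\ge a\varepsilon/4$. Reaching a lower spike requires crossing group $j-1$, which loses at least $a\varepsilon/2$. Thus every bid outside spike $j$ earns at most $u^*$, and has regret at least $a\varepsilon/20$.

**The spike is hard to find.** Fix an auction $t$ and a value $v\in I_j$, and condition on the other spikes. Let $N_j$ count the earlier bids that round down to a rung of block $j$, and let $n_j=k_j/(8\varepsilon^2)$. Stop the run before any bid that would make $N_j$ exceed $n_j$.

Let $\mathbb P_0$ be the law of the stopped run with spike $j$ removed, and $\mathbb P_i$ its law with that spike at rung $i$. The divergence $\mathrm{KL}(\mathbb P_0\|\mathbb P_i)$ is at most $\varepsilon^2$ times the expected number of bids under $\mathbb P_0$ that round down to rung $i$. These numbers sum to at most $n_j$. By Pinsker's and Jensen's inequalities,
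$$\mathbb P\big(\text{the bid at }v\text{ lies in spike }j,\ N_j\le n_j\big)\le\frac1{k_j}+\sqrt{\frac{\varepsilon^2n_j}{2k_j}}\le\frac12.$$
Since $\sum_jN_j\le T$, we also have
$$\sum_jF(I_j)\mathbf 1(N_j>n_j)\le T\max_j\frac{F(I_j)}{n_j}\le\frac{512\,\varepsilon^2T}n\le\frac m{12}.$$
So in each auction, the value lies in a selected cell and the bid misses its spike with probability at least $m/6-m/12$. The total regret is at least $Ta\varepsilon m/240\ge c\,a\,m^{4/3}T^{2/3}$. $\square$

## C Proof of the Result in Section 5

**Proof of Theorem 2.** The first inequality is Lemma 2(a), and the second follows by taking $q=1$. The third holds because every cell in a family of cost at most $T$ has width at least $T^{-1/2}$.

(a) Consider a family of cost at most $qT$. Its cells of width at least $\varepsilon$ contribute at most $1/\varepsilon$ to the objective for $F_q$. Every narrower cell satisfies
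$$\frac{\mu_{F_q}(I)}{|I|}\le\frac\rho q|I|^{\alpha-1}\le\frac\rho q\,\varepsilon^{1+\alpha}|I|^{-2}.$$
The objective is thus at most $1/\varepsilon+\rho T\varepsilon^{1+\alpha}$. Take $\varepsilon=(\rho T)^{-1/(2+\alpha)}$.

(b) Suppose a set of $\mu_F$-mass at least $\frac14$ is covered by at most $CT\delta^2$ cells of width $\delta$. Then Lemma 2(a) gives $\Phi_T\ge c/\delta$. The upper half of $[1-\frac1\rho,1]$ needs at most $2+1/(\rho\delta)$ cells, so we can take $\delta$ within a factor of two of $\max\{(\rho T)^{-1/3},T^{-1/2}\}$. The part of the Cantor set in $[\frac23,1]$ needs at most $C\delta^{-\alpha}$ cells, where $\alpha=\log_32$. Here we take $\delta$ within a factor of two of $T^{-1/(2+\alpha)}$.

(c) If $v>0$ is an atom, a cell containing it with width in $[T^{-1/2},2T^{-1/2})$ gives $\Phi_T\ge\frac12vF(\{v\})\sqrt T$. If there is no such atom, the Cauchy–Schwarz inequality gives
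$$\Phi_T\le\frac1\varepsilon+\Big(T\sup_{|I|<\varepsilon}\mu_F(I)\Big)^{1/2}$$
for every $\varepsilon>0$. The supremum tends to zero with $\varepsilon$, so $\Phi_T=o(\sqrt T)$. $\square$
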